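# Exact identification and a sharp global rate for PDHG on linear programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Yang proved that the primal-dual hybrid gradient method (PDHG) identifies the nondegenerate variables of a linear program in $O(\alpha^{-2}(R/\delta)^2)$ iterations. Here $\alpha$ is a normalized local sharpness constant, $R$ bounds the iterates, and $\delta$ is the nondegeneracy margin. For the same algorithm and hypotheses, we prove the bounds $O(\alpha^{-2}(R/\delta)^{2/5})$ and $O(\alpha^{-8/3}\log(R/\delta))$. The second comes from a global linear rate whose exponent $8/3$ is optimal. We also show that the degenerate variables are identified exactly, that a singular value can replace the Hoffman-type constants in both stages, and that the limit is generically strictly complementary. For unique optima we obtain matching upper and lower bounds.

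## 1. Setting, previous work and results

Consider $\min\{c^Tx: Ax=b,\ x\ge0\}$ with $A\ne0$, and assume it has an optimal solution. PDHG with step size $0<\eta\le1/(2\|A\|)$ is

$$x^{k+1}=[x^k-\eta s^k]^+,\qquad y^{k+1}=y^k-\eta\big(A(2x^{k+1}-x^k)-b\big),\qquad s^k:=c-A^Ty^k .$$

The iterates $z^k=(x^k,y^k)$ converge to a primal-dual optimal pair $z^*$ [9]. Write $s^*=c-A^Ty^*$.

The norm $\|\cdot\|$ is Euclidean, and $\lesssim$ hides only absolute constants. We also use

$$|z|^2=z^TPz,\qquad P=\begin{pmatrix}I&\eta A^T\\ \eta A&I\end{pmatrix},\qquad \tfrac12\|z\|^2\le|z|^2\le\tfrac32\|z\|^2 .$$

Following [1], let $N=\{i:s_i^*>0\}$, $B_1=\{i:x_i^*>0\}$, $B_2=\{i:x_i^*=s_i^*=0\}$ and $B=B_1\cup B_2$. Put

$$\delta=\min\Big\{\min_{i\in N}\frac{s_i^*}{\|A\|},\ \min_{i\in B_1}x_i^*\Big\},\qquad D=\|z^0-z^*\|,\qquad R=2D+2\|z^*\|+1 .$$

If $N\cup B_1=\emptyset$, take any $\delta>0$.

**Sharpness constants.** Let $\alpha_1$ be the largest constant such that, for all $(u,v)$,

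$$\alpha_1\operatorname{dist}((u,v),\mathcal C)\le\big\|\big(Au,\ [A_B^Tv]^+,\ [-u_{N\cup B_2}]^+,\ R^{-1}[c^Tu-b^Tv]^+\big)\big\|,\tag{1}$$

where $\mathcal C$ is the zero set of the right side. When $Au=0$, we have $c^Tu-b^Tv=\langle s^*,u\rangle-\langle x^*,A^Tv\rangle$. Hence

$$\mathcal C=\{(u,v):\ Au=0,\ u_N=0,\ u_{B_2}\ge0,\ A_{B_1}^Tv=0,\ A_{B_2}^Tv\le0\}.$$

Define $\alpha_2$ in the same way, with the variables $u_N$ deleted and $R$ replaced by $\delta+\|z^*\|$. These are the constants $\alpha_{L_1},\alpha_{L_2}$ of [1], and they are positive by Hoffman's bound [12]. We cap both at $\|A\|$. The cap changes nothing if $b\ne0$, as the test point $(u,v)=(0,b)$ shows.

### Previous results

Lu and Yang [1, Theorem 2] proved that

$$\|z^k-z^*\|\le\delta/2,\qquad x_N^k=0,\qquad s_N^k>0,\qquad x_{B_1}^k>0\tag{I}$$

holds for all

$$k\ge\max\{4,(\eta\alpha_1)^{-2}\}\frac{256R^2}{\delta^2}+\frac{2}{\eta\|A\|}.\tag{2}$$

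After that, $O((\eta\alpha_2)^{-2}\log(\delta/\varepsilon))$ iterations give accuracy $\varepsilon$ [1, Theorem 3]. They remark that $B_2$ may not be identifiable.

Díaz, Izquierdo Lehmann, Lu and Yang [2] extended this theory in 2026 to convex programs and other algorithms. Their bound is still quadratic in the ratio of initial distance to margin. It uses a metric subregularity modulus and leaves the degenerate coordinates undetermined. These are the best identification bounds I know for PDHG on general LPs that avoid the global Hoffman constant.

There are three related lines of work:

- Global linear convergence is known in terms of the global Hoffman constant [3].
- Local linear convergence under strict complementarity is studied in [6, 7].
- Restarted variants have accelerated two-stage bounds [4, 5]. For unique optima, Xiong's identification bound [5] is nearly linear in the inverse margin.

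The results below concern the unmodified algorithm of [1].

### New results

Let $\sigma$ be the smallest positive singular value of $A_B$ that has a right singular vector supported on $B_1$. If there is none, set $\sigma=\|A\|$. Then

$$\max\{\alpha_1,\alpha_2\}\le\sigma\le\|A\| .$$

Indeed, take such a unit singular vector $u$, with its sign chosen so that $c^Tu\le0$. The point $(u,0)$ is orthogonal to $\mathcal C$, and its residual in both systems is $\sigma$.

Set $\gamma=\sigma$ if $B_2=\emptyset$, and $\gamma=\alpha_2$ otherwise.

Let $K$ be the least index such that every $k\ge K$ satisfies (I) and also

$$x_{B_2}^k=0,\qquad s_{B_2}^k=0,\qquad |z^{k+1}-z^*|\le\sqrt{1-\eta^2\sigma^2}\;|z^k-z^*| .\tag{II}$$

Let $k_0$ be the first index with $|z^k-z^*|\le\delta/3$.

**Theorem 1.** We have $K\le k_0+2/(\eta\|A\|)$, and all of the following hold.

**(a)** $k_0\lesssim(\eta\alpha_1)^{-2}(D/\delta)^{2/5}$.

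**(b)** $k_0\lesssim(\eta\alpha_1)^{-8/3}\log(2+D/\delta)$. In fact, for an absolute constant $c_0>0$ and all $k\ge0$,
$$\|z^k-z^*\|\le4D\exp\big(-c_0(\eta\alpha_1)^{8/3}k\big).\tag{3}$$

**(c)** $k_0\le96\,(\eta\sigma)^{-2}(D/\delta)^2$.

**(d)** $k_0\lesssim(\eta\gamma)^{-6/5}(D/\delta)^{8/5}+(\eta\gamma)^{-2}\log(2+D/\delta)$.

**(e)** If the primal-dual optimum is unique, then $k_0\lesssim(\eta\sigma)^{-1}D/\delta+(\eta\sigma)^{-2}\log(2+D/\delta)$.

Part (a) lowers the exponent of $R/\delta$ in (2) from $2$ to $2/5$, with the same power of $\alpha_1$. Part (b) makes the dependence logarithmic. Part (c) and (II) improve both theorems of [1] and contain no Hoffman-type constant, even for degenerate limits.

**Theorem 2.** Fix the LP and $z^0$. For all but countably many admissible $\eta$, we have $B_2\subseteq\{i:s_i^0=0\}$. In particular, if $s^0$ has no zero entry, the limit is strictly complementary for all those $\eta$.

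**Theorem 3.**

**(i)** The exponent $8/3$ in (3) is optimal. There is an absolute $c_1>0$ such that, for every sufficiently small $\beta>0$, some LP, starting point and $\eta\in[1/5,1/4]$ satisfy $1\le\|A\|\le2$, $\alpha_1\ge\beta/2$, and
$$\|z^k-z^*\|\ge c_1D>0\qquad\text{for all }k\le c_1\beta^{-8/3}.$$

**(ii)** Both terms in Theorem 1(e) are necessary up to absolute constants, even for conclusion (I) alone.

I do not claim that the exponents in (a), (c) and (d) are optimal.

**Sources of ideas.** The proximal-point form of PDHG is from [10]. The use of ergodic averages with an error bound follows [11]. The idea that entering the $\delta$-ball requires a long step is from [1].

As I recall it, Lawrence and Spingarn [8] proved a qualitative eventual "spiralling" theorem for averaged iterations of nonexpansive piecewise isometries. Lemma 7 should be viewed as a PDHG counterpart with an explicit onset and rate. No result of [8] is used.

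## 2. Basic estimates

Multiplying $(A,b,c)$ by $\eta$ lets us take step size $1$ without changing the iterates, $P$ or $\delta$. We do this in the proof of Theorem 1, and write $\alpha_1,\alpha_2,\sigma,\gamma$ for $\eta$ times their original values. All four are at most $L:=\|A\|\le1/2$. Inequality (1) and its analogue for $\alpha_2$ remain valid when $u_{N\cup B_2}\ge0$, which is the only case we use.

Put $d_k=|z^k-z^*|$. For $k\ge1$, define

$$\Delta_k=z^{k-1}-z^k,\qquad r_k=|\Delta_k|,\qquad \mu^k=x^k-x^{k-1}+s^{k-1}.$$

Then $x^k,\mu^k\ge0$, $\langle x^k,\mu^k\rangle=0$, and

$$P\Delta_k=(s^k-\mu^k,\ Ax^k-b).\tag{4}$$

It follows that $\langle P(\Delta_i-\Delta_j),z^i-z^j\rangle=\langle\mu^i,x^j\rangle+\langle\mu^j,x^i\rangle\ge0$. Therefore

$$|z^i-z^j|^2+|\Delta_i-\Delta_j|^2\le|z^{i-1}-z^{j-1}|^2 .\tag{5}$$

In particular, $r_k$ is nonincreasing.

Let $\tilde z=(\tilde x,\tilde y)\in z^*+\mathcal C$ and $\tilde s=c-A^T\tilde y$. Then $A\tilde x=b$ and $\langle\tilde x,\tilde s\rangle=0$. Pairing (4) with $z^k-\tilde z$ gives

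$$|z^{k-1}-\tilde z|^2-|z^k-\tilde z|^2=r_k^2+2\langle\tilde s,x^k\rangle+2\langle\tilde x,\mu^k\rangle .\tag{6}$$

Define the nonnegative quantities

$$p_k=\langle s^*,x^k\rangle+\langle x^*,\mu^k\rangle,\qquad \zeta_k=(Lx_N^k,\ \mu_{B_1}^k),\qquad g(\tilde z)=\big([-\tilde s_N]^+/L,\ [-\tilde x_{B_1}]^+\big).$$

Taking $\tilde z=z^*$ in (6) gives

$$d_{k-1}^2-d_k^2=r_k^2+2p_k,\qquad p_k\ge\delta\|\zeta_k\|_1 .\tag{7}$$

Thus $d_k$ is nonincreasing, and

$$r_{k+T}\le\frac{d_k}{\sqrt T},\qquad \sum_{j>k}\|\zeta_j\|_1\le\frac{d_k^2}{2\delta}.\tag{8}$$

For general $\tilde z\in z^*+\mathcal C$, we have $\tilde s_B\ge0$ and $\tilde x_{N\cup B_2}\ge0$. So (6) gives, for $i\le j$,

$$|z^j-\tilde z|^2\le|z^i-\tilde z|^2+2\Big\langle\sum_{k=i+1}^j\zeta_k,\ g(\tilde z)\Big\rangle .\tag{9}$$

**Lemma 4.** Let bars denote averages over a window $\{i+1,\dots,i+h\}$, where $i\ge0$, and put $\nu=|z^i-z^{i+h}|/h$. Let $\tilde z$ be the projection of $\bar z$ onto $z^*+\mathcal C$ in the norm $|\cdot|$, and put $e=\bar z-\tilde z$. Then

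$$|e|+\|g(\tilde z)\|+\|\bar\zeta\|\lesssim\nu/\alpha_1,\tag{10}$$

$$|e|+\|g(\tilde z)\|\lesssim(\nu+\|\bar\zeta\|)/\gamma .\tag{11}$$

*Proof.* Let $(u,v)=\bar z-z^*$ and $w=(w_x,w_y)=P(z^i-z^{i+h})/h$, so that $\|w\|\lesssim\nu$. Averaging (4) gives

$$Au=w_y,\qquad A^Tv=s^*-\bar\mu-w_x .$$

Also $u_{N\cup B_2}\ge0$. These identities imply

$$\|[A_B^Tv]^+\|\le\|w_x\|,\qquad c^Tu-b^Tv=\bar p+\langle w,z^*\rangle .$$

By (7), $\bar p\le(d_i^2-d_{i+h}^2)/(2h)\le d_0\nu\le R\nu$. So (1) gives $|e|\lesssim\nu/\alpha_1$.

Next, $\bar x_N=(e_x)_N$ and $\bar\mu_{B_1}=-(w_x)_{B_1}-A_{B_1}^Te_y$. Hence $\|\bar\zeta\|\lesssim\nu+|e|$. Moreover,

$$\tilde x=\bar x-e_x\ge-e_x,\qquad \tilde s=\bar\mu+w_x+A^Te_y\ge w_x+A^Te_y .$$

Hence $\|g(\tilde z)\|\lesssim|e|+\nu/L$. This proves (10).

For (11), note that $\|A_Bu_B\|+\|A_{B_1}^Tv\|\lesssim\nu+\|\bar\zeta\|$. We claim that setting $u_N=0$ in $(u,v)$ gives a point within distance $O((\nu+\|\bar\zeta\|)/\gamma)$ of $\mathcal C$. If $B_2=\emptyset$, this follows from the singular value decomposition of $A_B$. Otherwise it follows from the definition of $\alpha_2$ and the identity

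$$c_B^Tu_B-b^Tv=\langle y^*,A_Bu_B\rangle-\langle x^*_{B_1},A_{B_1}^Tv\rangle .$$

Since $\|u_N\|\le\|\bar\zeta\|/L$, this bounds $|e|$. The estimate for $g$ above completes the proof. ∎

## 3. A multiscale argument: parts (a) and (b)

Averages over longer windows are closer to $z^*+\mathcal C$. We apply (9) along windows of doubling length. Nonnegativity of the vectors $\zeta_j$ then controls the accumulated error.

**Proposition 5.** Let $k\ge0$, $d=d_k$, $\theta\in\{0,1/3\}$, and $T=2^M$ for an integer $M\ge0$. Then

$$d_{k+4T}^2\lesssim d^2\left[\frac1{\alpha_1^2T}+\frac{(d/\delta)^\theta}{\alpha_1^{2-\theta}\,T^{(3+\theta)/4}}\right].$$

*Proof.* Let $Z=\sum_{j>k}\zeta_j$. By (8), and by (10) with $i=k$ and $h\to\infty$,

$$\|Z\|_1\le d^2/(2\delta),\qquad\|Z\|\lesssim d/\alpha_1 .\tag{12}$$

Fix $t\in\{k+T,\dots,k+2T-1\}$, and consider the consecutive windows

$$W_m=\{t+2^m,\dots,t+2^{m+1}-1\},\qquad 0\le m\le M .$$

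Let $\tilde z_m$ be the point from Lemma 4 for $W_m$, and put $g_m=g(\tilde z_m)$. Let $\rho_m^2$ be the average of $|z^j-\tilde z_m|^2$ over $j\in W_m$. By (8) and (10),

$$\rho_0\lesssim\frac d{\alpha_1\sqrt T},\qquad\|g_m\|\lesssim\frac d{\alpha_1}\min\{T^{-1/2},2^{-m}\}.\tag{13}$$

Put $Y_m=\sum_{j\in W_m\cup W_{m+1}}\zeta_j$ for $m<M$, and $Y_M=Z$.

The point $\tilde z_{m+1}$ is the projection of the mean over $W_{m+1}$. It therefore minimizes the mean squared distance to those iterates among all points of $z^*+\mathcal C$. Compare it with $\tilde z_m$, and average (9) over $i\in W_m$ and $j\in W_{m+1}$. This gives

$$\rho_{m+1}^2\le\rho_m^2+2\|Y_m\|\|g_m\| .$$

Averaging (9) over $i\in W_M$ and letting $j\to\infty$ gives

$$|z^*-\tilde z_M|^2\le\rho_M^2+2\|Y_M\|\|g_M\| .$$

All indices in $W_M$ are at most $k+4T$, so $d_{k+4T}\le\rho_M+|z^*-\tilde z_M|$. Consequently,

$$d_{k+4T}^2\le4\rho_0^2+8\sum_{m=0}^M\|Y_m\|\|g_m\| .\tag{14}$$

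Now choose $t$ uniformly at random, and write $h=2^m$. For $m<M$, each $\zeta_j$ occurs in $Y_m$ for at most $3h$ values of $t$. Thus, coordinatewise,

$$0\le Y_m\le Z,\qquad \mathbb E\,Y_m\le(3h/T)Z .$$

These inequalities also hold trivially for $m=M$. They imply

$$\mathbb E\|Y_m\|^2\le\langle\mathbb E\,Y_m,Z\rangle\le(3h/T)\|Z\|^2,\qquad \mathbb E\|Y_m\|\le(3h/T)\|Z\|_1 .$$

By (12) and a weighted geometric mean,

$$\mathbb E\|Y_m\|\lesssim\min\Big\{\sqrt{\frac hT}\,\frac d{\alpha_1},\ \frac hT\,\frac{d^2}\delta\Big\}\le d\,\alpha_1^{\theta-1}(d/\delta)^\theta(h/T)^{(1+\theta)/2}.$$

Finally,

$$\sum_{h=1,2,4,\dots,T}(h/T)^{(1+\theta)/2}\min\{T^{-1/2},h^{-1}\}\lesssim T^{-(3+\theta)/4},$$

because the terms decay geometrically on both sides of $h=\sqrt T$. Insert (13) into (14) and take expectations. ∎

**Corollary 6.** Theorem 1(a) and (b) hold.

*Proof.* With $\theta=0$, the distance $d_k$ halves every $O(\alpha_1^{-8/3})$ iterations. This gives (b), including (3).

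With $\theta=1/3$, a distance $d>\delta/3$ halves within $O(\alpha_1^{-2}(d/\delta)^{2/5})$ iterations. Summing over successive halvings gives a geometric series, which proves (a). ∎

## 4. Exact identification, part (c), and Theorem 2

For $k\ge k_0$ we have $\|z^k-z^*\|\le\sqrt2\,\delta/3<\delta/2$. Hence, coordinatewise,

$$x_{B_1}^k\ge\delta/2,\qquad s_N^k\ge L\delta/2 .\tag{15}$$

**Lemma 7.** Suppose $k\ge k_0$ and $x_N^k=0$. Then every index $j\ge k+1$ satisfies (I), (II) and $r_{j+1}\ge\sigma d_j$.

*Proof.* Shift indices so that $k=0$. By (15), (I) holds for all $j\ge0$, and $\mu_{B_1}^j=0$ for $j\ge1$. Put

$$q_j=(u^j,v^j)=(x_B^j-x_B^*,\ y^j-y^*),\qquad H=\begin{pmatrix}0&-A_B^T\\A_B&0\end{pmatrix}.$$

In this proof, $P$ and $|\cdot|$ are restricted to these coordinates. Equation (4) becomes

$$P(q_j-q_{j+1})=Hq_{j+1}-(\mu_B^{j+1},0).$$

*Step 1: the degenerate coordinates vanish.* Consider the power series

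$$X(\lambda)=\sum_{j\ge0}\lambda^jx_{B_2}^{j+1},\qquad U(\lambda)=\sum_{j\ge0}\lambda^j(\mu_B^{j+1},0).$$

Both have nonnegative coefficients, and $U$ is supported on $B_2$. Let $\lambda_*$ be the smaller of their radii of convergence. By (3), $\lambda_*>1$.

For real $\lambda>1$, the matrix $(\lambda-1)P-H$ has positive definite symmetric part, so it is invertible. Thus

$$\big((\lambda-1)P-H\big)Q(\lambda)=-Pq_0-U(\lambda)\tag{16}$$

defines a real-analytic function $Q$ on $(1,\lambda_*)$. For $\lambda$ slightly above $1$, the series $\sum_{j\ge0}\lambda^jq_{j+1}$ converges by (3) and solves (16). By analyticity, $Q_{B_2}=X$ on all of $(1,\lambda_*)$.

Fix $\lambda\in(1,\lambda_*)$. Let $Q_l,U_l,X_l$ be the Taylor coefficients at $\lambda$, and set $Q_{-1}=q_0$. Differentiating (16) gives

$$\big((\lambda-1)P-H\big)Q_l=-PQ_{l-1}-U_l\qquad(l\ge0).\tag{17}$$

We have $\langle U_l,Q_l\rangle=\langle(U_l)_{B_2},X_l\rangle\ge0$, and $H$ is skew-symmetric. Pairing (17) with $Q_l$ therefore gives $(\lambda-1)|Q_l|\le|Q_{l-1}|$. Hence

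$$|Q_l|\le|q_0|\,(\lambda-1)^{-l-1}.\tag{18}$$

By (17) and (18), the series $\sum_lX_lt^l$ and $\sum_lU_lt^l$ converge for $0<t<\lambda-1$. As in the proof of Pringsheim's theorem, nonnegativity lets us rearrange them into the original series at $\lambda+t$. Thus $\lambda_*\ge2\lambda-1$ for every $\lambda\in(1,\lambda_*)$, which forces $\lambda_*=\infty$.

Now let $\lambda\to\infty$. By (18), $X(\lambda)\to0$. By (16) and (18), $U(\lambda)$ stays bounded. Since their coefficients are nonnegative, $X$ is zero and $U$ is constant. That is,

$$x_{B_2}^j=0\quad(j\ge1),\qquad \mu_B^j=0\quad(j\ge2).$$

The identity $x^{j+1}=x^j-s^j+\mu^{j+1}$ now gives $s_{B_2}^j=0$ for $j\ge1$.

*Step 2: the rate.* For $j\ge1$ the iteration is linear:

$$u^{j+1}=u^j+A_B^Tv^j,\qquad v^{j+1}=v^j-A_B(2u^{j+1}-u^j).$$

Decompose it by the singular value decomposition of $A_B$. The resulting blocks are $P$-orthogonal. The components in $\ker A_B$ and $\ker A_B^T$ are constant and tend to zero, so they vanish.

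On a singular pair with singular value $\tau>0$, the iteration matrix is

$$\begin{pmatrix}1&\tau\\-\tau&1-2\tau^2\end{pmatrix}.$$

It multiplies the form $u^2+2\tau uv+v^2$ by exactly $1-\tau^2$. Its eigenvalues are $1-\tau^2\pm\mathrm i\tau\sqrt{1-\tau^2}$. As $\tau$ ranges over the distinct positive singular values, these numbers are nonzero and pairwise distinct.

Let $u_\tau^j$ be the component of $u^j$ in the right singular subspace for $\tau$. Distinct geometric sequences are linearly independent, and $u^j_{B_2}=0$ for all $j\ge1$. Hence every $u_\tau^j$ is supported on $B_1$.

If $\tau<\sigma$, the definition of $\sigma$ forces $u_\tau^j=0$ for all $j\ge1$. The first recursion then forces the corresponding component of $v^j$ to vanish. So only singular values $\tau\ge\sigma$ occur, and $d_{j+1}^2\le(1-\sigma^2)d_j^2$.

Since $p_{j+1}=0$, (7) gives $r_{j+1}\ge\sigma d_j$. ∎

**Lemma 8.** We have $K\le k_0+2/L$. If $k_0\ge1$, then $r_{k_0}\ge\sigma\delta/8$.

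*Proof.* Each coordinate of $x_N^{k_0}$ is at most $\delta/2$. By (15), each subsequent step either sets it to zero or decreases it by at least $L\delta/2$. So Lemma 7 applies at $k_0+\lceil1/L\rceil$, and

$$K\le k_0+\lceil1/L\rceil+1\le k_0+2/L .$$

Suppose $r:=r_{k_0}<\sigma\delta/8$. A positive coordinate of $x_N^{k_0+1}$ would have just moved by at least $L\delta/2>\sqrt2\,r$, which is impossible. So Lemma 7 applies at $k_0+1$, and

$$r\ge r_{k_0+3}\ge\sigma d_{k_0+2}\ge\sigma(d_{k_0-1}-3r)\ge\sigma\delta/3-3r/2 .$$

This gives $r\ge2\sigma\delta/15>\sigma\delta/8$, a contradiction. ∎

Lemma 8 proves the first assertion of Theorem 1. Together with (8), it gives

$$k_0(\sigma\delta/8)^2\le d_0^2\le\tfrac32D^2,$$

which is **part (c)**.

**Proof of Theorem 2.** Use the original, unscaled data. Fix $k$, and prescribe which coordinates are set to zero by the projection in each of the first $k$ steps. There are finitely many such patterns.

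For each pattern, the update formulas express $s_i^k$ as a polynomial in $\eta$ with constant term $s_i^0$. If $s_i^0\ne0$, this polynomial has finitely many roots. Exclude these roots for all such $i$, all $k$ and all patterns. The excluded set is countable.

For every remaining $\eta$, $s_i^0\ne0$ implies $s_i^k\ne0$ for all $k$. By (II), such an index is not in $B_2$. ∎

## 5. Parts (d) and (e)

**Proof of (d).** We bound the time needed to halve the residual. Suppose that $k\ge1$, $h\ge1/\gamma$ is an integer, $T=256h^2$, and

$$r_k\le\rho,\qquad r_{k+T}>\rho/2 .$$

Telescoping (5) gives, for every $l\ge1$,

$$\sum_{j>k}|\Delta_j-\Delta_{j+l}|^2\le|z^k-z^{k+l}|^2\le l^2\rho^2 .$$

Choose $t$ uniformly from $\{k+1,\dots,k+T\}$, and put $\chi=d_0^2/(2\delta T)$. The last display and (8) give

$$\mathbb E|z^t-z^{t+h}-h\Delta_t|\le\frac{h^2\rho}{\sqrt T}=\frac{h\rho}{16},\qquad \mathbb E\|\zeta_t\|\le\chi,\qquad \mathbb E\Big\|\sum_{l=1}^h\zeta_{t+l}\Big\|\le h\chi .$$

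By Markov's inequality, some $t$ makes all three quantities at most four times these bounds. Since $r_t>\rho/2$, this $t$ satisfies $|z^t-z^{t+h}|\ge h\rho/4$.

Apply (11) to the window $\{t\}$, and then apply (9) from $t$ to $t+h$. This yields

$$h^2\rho^2\lesssim|z^t-z^{t+h}|^2\lesssim\frac{(\rho+\chi)^2}{\gamma^2}+\frac{h\chi(\rho+\chi)}\gamma .$$

Hence $\rho\lesssim(\rho+\chi)/\sqrt{h\gamma}$. If $h\gamma$ exceeds a suitable absolute constant, we can absorb $\rho$ on the right and obtain

$$\rho\lesssim\frac{D^2}{\delta\,\gamma^{1/2}h^{5/2}} .$$

It follows that a residual at most $\rho$ falls to at most $\rho/2$ within

$$O\Big(\gamma^{-2}+\big(D^2/(\delta\sqrt\gamma\,\rho)\big)^{4/5}\Big)$$

iterations.

After $\lceil\gamma^{-2}\rceil$ iterations, the residual is at most $\gamma d_0$ by (8). Sum the halving times over the levels $\rho=2^{-j}\gamma d_0\ge\gamma\delta/8$. The total is the bound in (d). At that point the residual is below $\sigma\delta/8$, so $k_0$ has been reached by Lemma 8. ∎

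**Proof of (e).** Every solvable LP has a strictly complementary optimal pair [13], so uniqueness gives $B_2=\emptyset$. Also $\mathcal C=\{0\}$, because $z^*+ta$ is optimal whenever $a\in\mathcal C$ and $t>0$ is small.

For the window $\{k\}$, (11) and (7) give $\sigma d_k\lesssim r_k+p_k/\delta$. Using (7) again,

$$d_{k-1}^2-d_k^2\gtrsim\min\{\sigma^2d_k^2,\ \sigma\delta d_k\}.$$

Thus at most $O(\sigma^{-2}+\ell/(\sigma\delta))$ indices have $d_k\in(\ell/2,\ell]$. Sum over $\ell=2^{-j}d_0>\delta/3$. This completes the proof of Theorem 1. ∎

## 6. Lower bounds

We return to unscaled data.

### Proof of Theorem 3(ii)

Take $\eta=1/3$, $0<\sigma\le1$ and $0<\varepsilon\le1/10$.

*The linear term.* Let $A=(\sigma,1)$, $b=\sigma$ and $c=(0,\varepsilon)$. The unique optimum is $x^*=(1,0)$, $y^*=0$. Start from $x^0=(0,\sigma)$ and $y^0=\varepsilon/(1+\sigma^2)$. Then $D\asymp1$ and $\delta\asymp\varepsilon$. Direct substitution gives

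$$y^k=y^0,\qquad x^k=x^0+\frac{k\eta\sigma\varepsilon}{1+\sigma^2}(1,-\sigma)$$

as long as the second coordinate is nonnegative. Identification therefore takes $\Omega(D/(\eta\sigma\delta))$ steps.

In this example, testing (1) at $u=(-1,\sigma)$, $v=0$ gives $\alpha_1\le\sigma\varepsilon$. So (2) is at least of order $\sigma^{-2}\delta^{-4}$, while Theorem 1(e) gives $O(\sigma^{-1}\delta^{-1}+\sigma^{-2}\log(1/\delta))$.

*The logarithmic term.* Let $A=\operatorname{diag}(\sigma,1)$, $b=(\sigma,\varepsilon)$ and $c=0$. Start from $x^0=(3/2,\varepsilon)$ and $y^0=0$. Here $\delta=\varepsilon$ and $D=1/2$.

The second block is stationary. The first never reaches the boundary, because $\|z^k-z^*\|\le\sqrt2/2<1$. By the computation in Lemma 7, $d_k=\frac12(1-\eta^2\sigma^2)^{k/2}$. So reaching distance $\delta/2$ takes $\Omega((\eta\sigma)^{-2}\log(D/\delta))$ steps. ∎

### Proof of Theorem 3(i)

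We construct an LP on which PDHG follows a nonnegative travelling wave for about $\beta^{-8/3}$ steps.

**The wave.** Put $\vartheta=\beta^{1/3}$, $\omega=\vartheta^4$, $m=\lceil1/\omega\rceil$ and $n=2m+1$. Let $J$ be the real skew-symmetric $n\times n$ circulant matrix with eigenvalue $\mathrm il/m$ on the Fourier vector $(e^{2\pi\mathrm ijl/n})_j$, for $-m\le l\le m$. Define

$$f_j(t)=\frac1m\sum_{l=-m}^m\Big(1-\frac{|l|}m\Big)e^{\mathrm il(2\pi j/n+\omega t/m)},\qquad F(t)=\int_0^tf(t')\,dt' .$$

This is a sampled Fejér kernel, so

$$f\ge0,\qquad\|f\|_1=n/m\le3,\qquad\dot f=\omega Jf .$$

Each $f_j$ has period $2\pi m/\omega$ and mean $1/m$. Thus $0\le F_j(t)\le2\pi/\omega$ for $0\le t\le\omega^{-2}$. For $1\le\tau\le2$, Parseval's identity gives

$$\|f(t+\tau/\omega)-f(t)\|^2=\frac{4n}{m^2}\sum_{l=-m}^m\Big(1-\frac{|l|}m\Big)^2\sin^2\frac{l\tau}{2m}\gtrsim1 .\tag{19}$$

**The LP.** Define the symmetric matrices

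$$E=(I-\vartheta^{-4}J^2)^{-1/2},\qquad S=(I-\vartheta^2J^2)^{1/2}.$$

They commute with each other and with $J$. For small $\beta$ they satisfy

$$\|E\|=1,\quad\|EJ\|\le\vartheta^2,\quad\|\beta E^{-1}\|\le1,\quad I\preceq S\preceq\sqrt2I,\quad S^2=(1-\beta^2)I+\beta^2E^{-2}.$$

Take $b=0$, $c=0$ and

$$A_0=\begin{pmatrix}E&-\vartheta^{-2}(1-\beta^2)EJ&-\vartheta EJS&\beta E\\0&\vartheta J&0&0\\0&\beta I&0&0\end{pmatrix}.$$

For now, the variable blocks $x_1,x_2$ are nonnegative and $x_3,x_4$ are free. Define

$$\hat x=(\beta^3F,\ \beta f,\ -Sf,\ -\beta^2F),\qquad \hat y=(-\beta E^{-1}f,\ -f,\ -\beta^2F),$$

$$\hat\mu=\big((\beta+\beta^3)f,\ \beta^3F,\ 0,\ 0\big)\ge0 .$$

Using $\omega=\vartheta\beta$ and the formula for $S^2$, multiplication gives

$$\begin{aligned}A_0^T\hat y+\hat\mu&=(\beta^3f,\ \beta\omega Jf,\ -\omega SJf,\ -\beta^2f)=\dot{\hat x},\\ A_0\hat x&=(\beta\omega E^{-1}Jf,\ \omega Jf,\ \beta^2f)=-\dot{\hat y}.\end{aligned}\tag{20}$$

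To obtain standard form, replace each free column $a$ by the pair $(a,-a)/\sqrt2$, and call the resulting matrix $A$. Replace the corresponding coordinate $\xi$ of $\hat x$ by $(\Lambda+\xi/\sqrt2,\ \Lambda-\xi/\sqrt2)$, and keep $\hat\mu=0$ on these coordinates. Choose the constant $\Lambda$ so large that $\hat x\ge0$ on $[0,\omega^{-2}]$.

The differential equations (20) still hold with $A$ in place of $A_0$. Also $AA^T=A_0A_0^T$, so $1\le\|A\|\le\sqrt2+O(\vartheta)\le2$.

No column of $A$ is zero. We may therefore choose $z^0$ within distance $\omega$ of $\hat z(0)$ so that $s^0$ has no zero entry. By Theorem 2, we may choose $\eta\in[1/5,1/4]$ so that $B_2=\emptyset$.

**The sharpness constant.** Primal feasibility forces $x_2^*=0$. Dual feasibility for the split columns forces $y_1^*=0$, so $s^*$ vanishes outside block 2. By strict complementarity, $N$ is exactly block 2. Hence

$$\mathcal C=\{(u,v):Au=0,\ u_2=0,\ v_1=0\}.$$

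The matrix $G=(-\vartheta EJS,\ \beta E)$ satisfies

$$GG^T\succeq E^2(\beta^2I-\vartheta^2J^2)=\beta^2I .$$

The split columns therefore give $\|[A_B^Tv]^+\|\ge\beta\|v_1\|/\sqrt2$.

Now suppose $Au=(w_1,w_2,w_3)$. Replace $u_2=w_3/\beta$ by zero, and subtract $(1-\beta^2)w_2/\beta$ from $u_1$. The residual becomes $(w_1,0,0)$. It can be removed by changing the split variables by a vector of norm at most $\|w_1\|/\beta$.

These changes involve disjoint blocks, so their total norm is at most $\|Au\|/\beta$. Together with the dual estimate, this proves $\alpha_1\ge\beta/\sqrt2$.

**PDHG follows the wave.** For $1\le k\le\omega^{-2}$, set $\hat z^k=\hat z(\eta k)$ and $\hat\mu^k=\eta\hat\mu(\eta(k-1))$, with $\hat z^0=\hat z(0)$. We have $\|\ddot{\hat z}\|\lesssim\omega^2+\beta^2\omega\lesssim\omega^2$. So Taylor's theorem and (20) give

$$\hat x^k=\hat x^{k-1}+\eta A^T\hat y^{k-1}+\hat\mu^k+O(\omega^2),$$

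$$\hat y^k=\hat y^{k-1}-\eta A(2\hat x^k-\hat x^{k-1})+O(\omega^2),$$

with errors measured in the Euclidean norm. Thus $(\hat z^k,\hat\mu^k)$ satisfies (4), for the rescaled data, up to an error $O(\omega^2)$. The bounds on $\|f\|_1$ and $\|F\|_\infty$ also give

$$\langle\hat\mu^k,\hat x^k\rangle\lesssim\beta^4/\omega=\omega^2 .$$

Subtract the two versions of (4), and pair the result with $e_k=z^k-\hat z^k$. The skew-symmetric terms cancel. By nonnegativity and $\langle\mu^k,x^k\rangle=0$,

$$\langle\mu^k-\hat\mu^k,x^k-\hat x^k\rangle\le\langle\hat\mu^k,\hat x^k\rangle .$$

We obtain, for an absolute constant $C$,

$$|e_k|^2\le|e_{k-1}|^2+C\omega^2(1+|e_k|).$$

Let $k'=\lfloor c_2\omega^{-2}\rfloor$ with $0<c_2\le1$, and let $\epsilon=\max_{k\le k'}|e_k|$. Summing gives

$$\epsilon^2\le2\omega^2+Cc_2(1+\epsilon).$$

So $\epsilon$ is below any prescribed absolute constant once $c_2$ is a small enough absolute constant and $\beta$ is small.

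Put $k''=k'-\lceil1/(\eta\omega)\rceil$. Then $k''\gtrsim\omega^{-2}=\beta^{-8/3}$. Since $\hat y_2=-f$, (19) gives

$$2d_{k''}\ge|z^{k''}-z^{k'}|\ge|\hat z^{k''}-\hat z^{k'}|-2\epsilon\gtrsim1 .$$

Finally, consider the point whose split variables equal $\Lambda$ and whose other coordinates are zero. It is optimal and lies within $O(1)$ of $z^0$. By (9), the iterates' distance to it never increases, so $D\lesssim1$.

Since $d_k$ is nonincreasing, $\|z^k-z^*\|\gtrsim1\gtrsim D$ for all $k\le k''$. ∎
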